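\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title[Braid Representations of Small Degree]
{Braid Representations of Small Degree and Finite Braid Images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F36; Secondary 20C15, 20C20}
\begin{abstract}
For every $n\ge 6$ and in every characteristic, we find the least degree of an irreducible representation of $B_n$ which is not a twist of the trivial, Burau, or Tong--Yang--Ma representation; for $n\ge 13$ it is $(n^2-5n+2)/2$. We deduce that, for large $n$, the classical groups at the top of finite braid images of exponential degree all come from the Burau representation.
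\end{abstract}
\maketitle

\section{Introduction}

In this paper, we determine the gap which follows the smallest irreducible representations of the braid group $B_n$, and we use it to describe finite images of unitary braid representations. Up to twisting by a character, there are three familiar kinds of irreducible representation of degree at most $n$: the trivial one, the non-trivial composition factor $\beta_t$ of the Burau representation, and the representation $\tau_t$ of Tong, Yang, and Ma \cite{TYM}. Formanek, Lee, Sysoeva, and Vazirani \cite{F,S2,FLSV} classified the complex irreducible representations of degree $\le n$, and for $n\ge 9$ there are no others. Larsen and Rowell \cite[Theorem 3.3]{LR} showed that for fixed $l$ and large $n$, a degree $d$ with $1<d\le ln$ of an irreducible \emph{unitary} representation satisfies $kn-(k^2+3k-2)\le d\le kn$ for some $k\le l$. Without unitarity, the best result we know is that of Sysoeva \cite{S3}, who excluded degree $n+1$ for $n\ge 10$. She had conjectured in \cite{S1} that for fixed $k$ and large $n$, there is no irreducible representation of degree $n+k$ ($k\ge 1$), and none in which a generator minus the identity has rank $k$ ($k\ge 3$).

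Theorem~\ref{t:degrees} gives the exact answer. For all $n\ge 6$ and over any algebraically closed field, the least degree of an irreducible representation not of the three kinds above is
$$\min\Bigl(\frac{n^2-5n+2}{2},\ 2^{\lfloor (n-1)/2\rfloor}\Bigr).$$
Over $\C$ this degree is attained by a unitary representation. Thus the intervals of Larsen and Rowell with $k\ge 2$ are unoccupied, and Sysoeva's first-mentioned conjecture holds. The other is proved in Corollary~\ref{c:corank}. The quadratic polynomial is the one which appears in James's work on small modular representations of symmetric groups \cite{Ja}, and our induction from $n-2$ to $n$ is similar in outline to his. The main step, Proposition~\ref{p:key}, rests on a strict form of the convexity lemma of \cite{LR}.

Larsen and Rowell also considered representations $B_n\to U(d)$ with finite image and $d\le c^n$. Their Theorem 4.5 states that for large $n$, a minimal non-solvable quotient of the image has socle $H^k$, where either $H$ is alternating, or $H$ is a classical group of rank comparable to $n$ over a field of bounded size and $k$ is bounded. Theorem~\ref{t:images} identifies the groups in the classical case, in the larger range $d\le 2^{n^2/5}$: we have $k=1$, and the quotient is the projective image of a Burau representation over a finite field. In the alternating case, the quotient is $S_n$ unless $H$ has exponentially large degree. We do not determine which of these large alternating groups occur, and the numerical bounds in this second theorem are not claimed to be optimal.

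\section{Braid Groups}

In this section we study the common fixed spaces of the generators of $B_n$. Throughout, $n\ge 4$ and $K$ is an algebraically closed field of any characteristic. Modules are over $K$, and are finite-dimensional unless we say otherwise. To \emph{twist} a module is to multiply the action of all generators by the same element of $K^\times$.

Let $x_1,\ldots,x_{n-1}$ be the standard generators, and let $y=x_1\cdots x_{n-1}$. Then $yx_iy^{-1}=x_{i+1}$ for $i\le n-2$, and $y^n$ is central. As in \cite{S1}, we define $x_i=y^{i-1}x_1y^{1-i}$ for all $i\in\Z/n\Z$, so that
\begin{equation}\label{e:y}
y=x_ix_{i+1}\cdots x_{i+n-2}\quad\hbox{for all $i$}.
\end{equation}
We call $i$ and $j$ \emph{distant} if $i-j\not\equiv 0,\pm1\pmod n$. In this case $x_i$ and $x_j$ are half-twists about disjoint arcs, and commute. By the change of coordinates principle \cite[\S1.3]{FM}, any two ordered $k$-tuples of generators with pairwise distant indices are simultaneously conjugate. We write $B_{n-2}=\langle x_1,\ldots,x_{n-3}\rangle$. We write $B_n'$ for the commutator subgroup, which is perfect for $n\ge 5$ \cite{GL}.

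Let $V$ be a $B_n$-module, possibly of infinite dimension, in which the fixed space of $x_1$ is finite-dimensional. Let $a_i$ be the operator $x_i-1$, and set
$$V_{[i,j]}=\bigcap_{i\le l\le j}\ker a_l,\qquad R_i=a_1V_{[2,i]},\qquad r_i=\dim R_i\quad(1\le i\le n-1),$$
an empty intersection being $V$. Then $R_1\supset R_2\supset\cdots\supset R_{n-1}$, and $R_i$ is stable under $x_{i+2},\ldots,x_{n-1}$. As $V_{[2,i]}=yV_{[1,i-1]}$, and the kernel of $a_1$ on this space is $V_{[1,i]}$, we have
\begin{equation}\label{e:diff}
\dim V_{[1,i-1]}=\dim V_{[1,i]}+r_i.
\end{equation}
The inequalities $r_i\ge r_{i+1}$ are the convexity lemma \cite[Lemma 3.2]{LR}. We need to know when they are strict.

\begin{lemma}\label{l:strict}
If $2\le k<j\le n-1$ and $a_jR_k\ne0$, then $r_i>r_{i+1}$ for $2\le i\le k$.
\end{lemma}

\begin{proof}
As $a_{i+1}$ commutes with $a_1$, it kills $R_{i+1}$. Suppose $R_i=R_{i+1}$. Then $R_i$ is a module for $\langle x_{i+1},\ldots,x_{n-1}\rangle$ on which $x_{i+1}$ acts trivially. The generators of this group are conjugate in it, so $x_j$ acts trivially on $R_i$. This is impossible since $R_k\subset R_i$.
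\end{proof}

\begin{defn}
A $B_n$-module is \emph{thin} if $a_1a_3=0$ on it, or equivalently if $a_ia_j=0$ for all distant $i,j$. An irreducible module is \emph{elementary} if it has a thin twist.
\end{defn}

(A related condition on representations of mapping class groups is studied in \cite{Br}.) One-dimensional modules are elementary. There are two further families of examples, depending on $t\in K^\times$.

The reduced Burau module has basis $e_1,\ldots,e_{n-1}$, with
\begin{equation}\label{e:burau}
x_ie_i=-te_i,\quad a_ie_{i+1}=te_i,\quad a_ie_{i-1}=e_i,\quad a_ie_j=0\ \ (|i-j|\ge2).
\end{equation}
A submodule not killed by every $a_i$ contains some $e_i$, and hence all of them. So the space of fixed vectors is the unique maximal submodule. It is the kernel of a tridiagonal matrix with non-zero off-diagonal entries and determinant $\pm(1+t+\cdots+t^{n-1})$. The irreducible quotient $\beta_t$ therefore has degree $n-2$ if this sum vanishes and $n-1$ otherwise. On $\beta_t$, the operator $a_1$ has rank $1$ and $\det x_1=-t$. The module $\beta_1$ factors through $S_n$.

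The module $\tau_t$ has basis $e_1,\ldots,e_n$, with
\begin{equation}\label{e:tym}
x_ie_i=e_{i+1},\quad x_ie_{i+1}=te_i,\quad x_ie_j=e_j\ \ (j\ne i,i+1).
\end{equation}
Suppose $t\ne1$. Then $(x_1^2-1)(x_2^2-1)$ is a non-zero multiple of the projection onto $Ke_2$, and $B_n$ permutes the lines $Ke_j$ transitively, so $\tau_t$ is irreducible. The image of $a_1$ is $Ke_1+Ke_2$.

The proof of the next proposition adapts Sysoeva's analysis of ``friendship graphs'' \cite[\S\S3, 5]{S1}, with no assumption on the rank of $a_1$.

\begin{prop}\label{p:thin}
The irreducible thin $B_n$-modules are the trivial module, the $\beta_t$, and the $\tau_t$ with $t\neq1$.
\end{prop}

\begin{proof}
These modules are clearly thin. Let $V$ be irreducible, thin, and non-trivial, and let $U_i=a_iV\ne0$. For $j=i\pm1$, the braid relation reads
$$a_i+a_i^2+a_ia_ja_i=a_j+a_j^2+a_ja_ia_j.$$

Suppose first that $U_1\cap U_2=0$. Then both sides vanish, so $a_ia_{i\pm1}=-x_i$ on $U_i$. Choose $0\ne e_1\in U_1$ with $x_1e_1=-te_1$, and put $e_{i+1}=a_{i+1}e_i\in U_{i+1}$ for $i\le n-2$. If $x_ie_i=-te_i$, then
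$$a_ie_{i+1}=a_ia_{i+1}e_i=te_i,\qquad x_{i+1}e_{i+1}=-a_{i+1}a_ie_{i+1}=-te_{i+1}.$$
By induction and thinness, the $e_i$ satisfy (\ref{e:burau}). Thus $V\cong\beta_t$.

Suppose now that the spaces $L_i=U_{i-1}\cap U_i$ are non-zero. If $j\not\equiv i-1,i$, then $j$ is distant from $i-1$ or from $i$, so $x_j$ fixes $L_i$ pointwise. By (\ref{e:y}), $x_i$ agrees with $y$ on $L_i$, and so $x_iL_i=L_{i+1}$. Next, $x_3x_2x_1$ conjugates $(x_2,x_3)$ to $(x_1,x_2)$, and so maps $L_3$ onto $L_2$. As $x_1$ fixes $L_3$ and $x_3$ fixes $L_2$, we get $x_2L_3=L_2$. Hence $x_iL_{i+1}=L_i$ for all $i$.

We may therefore choose $0\ne e_1\in L_1$ with $x_1^2e_1=te_1$. The vectors $e_i=y^{i-1}e_1\in L_i$ satisfy $x_ie_i=e_{i+1}$ and $x_i^2e_i=te_i$, and so satisfy (\ref{e:tym}). Thus $V$ is a quotient of $\tau_t$. If $t=1$, the $U_i$ are lines, so they all coincide. Then $V$ is one-dimensional, and being thin it is trivial. So $t\ne1$ and $V\cong\tau_t$.
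\end{proof}

\begin{prop}\label{p:key}
Let $n\ge6$, and let $V$ be a $B_n$-module, possibly of infinite dimension, with $\dim\ker a_1<\infty$. Suppose $V$ contains a non-zero finite-dimensional thin $B_{n-2}$-submodule $S$ on which $x_{n-1}$ acts as a scalar. Then either $V$ has a non-zero finite-dimensional thin $B_n$-submodule, or
\begin{equation}\label{e:big}
\dim\ker a_1\ge\frac{(n-2)(n-5)}2\quad\hbox{and}\quad\dim V\ge\frac{n^2-5n+2}{2}.
\end{equation}
\end{prop}

\begin{proof}
To obtain (\ref{e:big}), it is enough to prove
\begin{equation}\label{e:ri}
r_i\ge n-2-i\qquad(2\le i\le n-4).
\end{equation}
Indeed, (\ref{e:diff}) then gives $\dim\ker a_1\ge 2+3+\cdots+(n-4)$, and we have $r_1\ge r_2\ge n-4$. We therefore assume that (\ref{e:ri}) fails.

We claim that $Y:=V_{[2,n-2]}$ is non-zero. If $S$ has a non-zero $B_{n-2}$-fixed vector, this vector lies in $V_{[1,n-3]}=y^{-1}Y$, and we are done. Otherwise $a_{n-3}S\ne0$, and by thinness $a_{n-3}S\subset S_{[1,n-5]}$. Applying (\ref{e:diff}) to the $B_{n-2}$-module $S$, we get
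$$0<\dim S_{[1,n-5]}=\dim a_1S_{[2,n-4]}+\dim a_1S_{[2,n-3]}.$$
The last space is contained in the one before it, so there is a non-zero vector $w\in a_1S_{[2,n-4]}\subset S\cap R_{n-4}$.

The space $R_{n-4}$ is a module for $\langle x_{n-2},x_{n-1}\rangle$. If the two generators act differently on it, then $r_{n-4}\ge2$ and one of them acts non-trivially. Lemma~\ref{l:strict} with $k=n-4$ then gives (\ref{e:ri}). So they act in the same way, and $x_{n-2}w=x_{n-1}w=\nu w$ for a scalar $\nu$. As $w\in a_1S$ and $S$ is thin, $w$ is fixed by $x_3,\ldots,x_{n-3}$. The braid relation between $x_{n-3}$ and $x_{n-2}$ forces $\nu=1$. Thus $w\in V_{[3,n-1]}=yY$, which proves the claim.

If $a_{n-1}a_1Y\ne0$, then $a_{n-1}R_{n-2}\ne0$, and Lemma~\ref{l:strict} with $k=n-2$ gives (\ref{e:ri}). Therefore $a_1a_{n-1}Y=0$. It follows that
$$a_1Y\subset V_{[3,n-1]}=yY,\qquad a_{n-1}Y\subset V_{[1,n-3]}=y^{-1}Y.$$
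Moreover $a_0Y\subset Y$, as $x_0$ commutes with $x_2,\ldots,x_{n-2}$, and the remaining $a_i$ kill $Y$. Since $a_iy^j=y^ja_{i-j}$ and $y^nY=Y$, the finite-dimensional space
$$M=Y+yY+\cdots+y^{n-1}Y$$
is a $B_n$-submodule. A distant pair $\{i,j\}$ either meets $\{2,\ldots,n-2\}$ or equals $\{1,n-1\}$. In both cases $a_ia_jY=0$. Hence $M$ is thin.
\end{proof}

\section{Representations of Quadratically Bounded Degree}

In this section we find the least degree $\mu(n)$ of a non-elementary irreducible $B_n$-module over $K$. We write
$$f(n)=\frac{n^2-5n+2}2,\qquad \delta(n)=\min\bigl(f(n),2^{\lfloor(n-1)/2\rfloor}\bigr).$$
For $n=6,\ldots,12$, the values of $\delta(n)$ are $4,8,8,16,16,32,32$. For $n\ge13$, we have $\delta(n)=f(n)$.

\begin{lemma}\label{l:base}
We have $\mu(4)\ge2$ and $\mu(5)\ge4$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $V$ be an irreducible $B_5$-module of degree $2$ or $3$. If every eigenspace of $x_1$ is a line, the commutant of $x_1$ is commutative. Then $x_3$ and $x_4$ commute on $V$, so they agree, so all the $x_i$ agree, which is absurd. After twisting, we may therefore assume that $U_1=a_1V$ is a line. The generators $x_3$ and $x_4$ act on it by the same scalar. If this scalar is not $1$, then $a_3V=U_1=a_4V$, and this line is a submodule. So the scalar is $1$, and $V$ is thin.
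\end{proof}

Our examples come from the Temperley--Lieb algebra, with generators $E_1,\ldots,E_{n-1}$ and relations
$$E_i^2=zE_i,\qquad E_iE_{i\pm1}E_i=E_i,\qquad E_iE_j=E_jE_i\ \ (|i-j|\ge2).$$
Writing $z=v+v^{-1}$, we let $x_i$ act as $1-vE_i$. We recall the following facts; see \cite{GrL} for general fields, and \cite{J,RS} for $\C$. For $2k<n$, the cell module spanned by the planar half-diagrams with $k$ arcs carries a bilinear form whose Gram matrix has entries in $\{0,1,z,z^2,\ldots\}$. The quotient $L_k(z)$ by the radical is irreducible, of degree equal to the rank of this matrix. On it $E_1E_3\cdots E_{2k-1}\ne0$, while any product of $k+1$ generators with pairwise distant indices is zero. If $K=\C$, $v=e^{\pi i/h}$, and $n-2k\le h-2$, then $L_k(z)$ is a unitary representation of $B_n$. Its degree is then the number of walks of length $n$ in $\{0,1,\ldots,h-2\}$ from $0$ to $n-2k$, with steps $\pm1$.

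\begin{lemma}\label{l:examples}
For $n\ge6$, we have $\mu(n)\le\delta(n)$.
\end{lemma}

\begin{proof}
For $n\le12$, take $h=4$ and $k=\lfloor(n-1)/2\rfloor$. The number of walks is $2^k$. For $n\ge13$, take $h=n-2$ and $k=2$. There are $n(n-3)/2$ non-negative walks from $0$ to $n-4$, of which $n-1$ reach $n-3$, so the number of walks is $f(n)$.

Let $z\in K$ be the image of $2\cos(\pi/h)$ under a ring homomorphism $\Z[2\cos(\pi/h)]\to K$. The rank of a matrix cannot increase under specialization, so $L=L_k(z)$ has degree at most $\delta(n)$. We show that it is not elementary.

Suppose $(x_1-\lambda)(x_3-\lambda)=0$ on $L$. As $E_1E_3\ne0$, we have $\lambda\ne1$. So $x_3,\ldots,x_{n-1}$ act as $\lambda$ on $\ker E_1$, and $E_3,\ldots,E_{n-1}$ act there as a non-zero scalar. If $\ker E_1=0$, every $E_i$ is the non-zero scalar $z$. In either case, there is a non-zero vector on which $E_3,\ldots,E_{n-1}$ act as the same non-zero scalar. By the relations, this scalar is $z$ and $z^2=1$. For $h=4$ this contradicts $z^2=2$. For $n\ge 13$ it contradicts $E_3E_5E_7=0$.
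\end{proof}

\begin{thm}\label{t:degrees}
Let $n\ge6$, and let $K$ be any algebraically closed field. Every irreducible representation of $B_n$ over $K$ of degree less than $\delta(n)$ is a twist of the trivial representation, of some $\beta_t$, or of some $\tau_t$. There is an irreducible representation of degree $\delta(n)$ which is not of this form, and for $K=\C$ it can be taken to be unitary.
\end{thm}

\begin{proof}
By Proposition~\ref{p:thin} and Lemma~\ref{l:examples}, it remains to prove $\mu(n)\ge\delta(n)$. We claim that
\begin{equation}\label{e:rec}
\mu(n)\ge\min\bigl(f(n),2\mu(n-2)\bigr)\qquad(n\ge6).
\end{equation}
Let $V$ be irreducible and not elementary, and let $\lambda$ be an eigenvalue of $x_{n-1}$. The kernel and the image of $x_{n-1}-\lambda$ are non-zero modules for $B_{n-2}\times\langle x_{n-1}\rangle$, whose dimensions add up to $\dim V$. Choose an irreducible submodule of each. On these, $x_{n-1}$ acts as a scalar, so they are irreducible for $B_{n-2}$. If neither is elementary, then $\dim V\ge2\mu(n-2)$. Otherwise, after twisting $V$, one of them is thin. As $V$ is irreducible and not thin, Proposition~\ref{p:key} gives $\dim V\ge f(n)$. This proves (\ref{e:rec}).

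By Lemma~\ref{l:base}, $\mu(6)\ge4$ and $\mu(7)\ge8$. For $n\ge8$ we have $2\delta(n-2)\ge\delta(n)$. This is seen from the listed values for $n=8,9$, and for $n\ge10$ it follows from
$$2f(n-2)-f(n)=(n-3)(n-10)/2.$$
Induction on $n$ completes the proof.
\end{proof}

In particular, for $n\ge9$ there is no irreducible representation of degree strictly between $n$ and $\delta(n)$.

\begin{cor}\label{c:corank}
If $k\ge3$ and $n\ge k+5$, there is no irreducible $B_n$-module on which $x_1-1$ has rank $k$.
\end{cor}

\begin{proof}
Let $V$ be such a module. By Theorem~\ref{t:degrees}, an irreducible $B_{n-2}$-module of degree less than $n-4$ is one-dimensional. So $\langle x_3,\ldots,x_{n-1}\rangle$ acts on $a_1V$ through a solvable group. As $B_{n-2}'$ is perfect, $x_3,\ldots,x_{n-1}$ agree on $a_1V$. In particular $a_1V\ne V$.

Conjugating by powers of $y$, we see that for each $i$, the operator $a_ia_j$ is the same for all $j$ distant from $i$. Thus $a_1a_3=a_1a_4=a_2a_4$. So $a_1a_3$ commutes with $y$ as well as with $x_1$, and is a scalar. It is not surjective, so it is zero. By Proposition~\ref{p:thin}, $k\le2$.
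\end{proof}

For the study of finite images we need a version of Theorem~\ref{t:degrees} for projective representations of $B_n'$. We obtain it by applying Proposition~\ref{p:key} to a coinduced module. The sign in the next proof is the analogue for $B_n'$ of the one in \cite[Proposition 3.4]{LR}.

\begin{lemma}\label{l:lift}
Let $n\ge42$, and let $\rho\colon B_n'\to\PGL(V)$ be a homomorphism with $0<\dim V<f(n-2)$. Then there is a linear action of $B_n$ on the space $W=V^{\Z}$ of all sequences $(w_j)_{j\in\Z}$ such that:
\begin{enumerate}
\item each $x_i$ acts by a formula $(x_iw)_j=C_{ij}w_{j+1}$ with $C_{ij}\in\GL(V)$;
\item the map $w\mapsto w_0$ is $B_n'$-equivariant for a linear lift of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|g|$ denote the exponent sum of $g\in B_n$. By a \emph{lift} of $g$ we mean an operator $\hat g$ on $W$ of the form $(\hat gw)_j=C_jw_{j+|g|}$, where $C_j\in\GL(V)$ maps to $\rho(x_1^jgx_1^{-j-|g|})$. A lift of $g$ times a lift of $h$ is a lift of $gh$. The lifts of $1$ form the group $\Lambda=(K^\times)^{\Z}$. It suffices to find lifts of $x_1,\ldots,x_{n-1}$ which satisfy the defining relations of $B_n$.

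Conjugation by any lift $\hat x_k$ acts on $\Lambda$ as the shift. The endomorphism $(u_j)\mapsto(u_{j+1}/u_j)$ of $\Lambda$ is surjective, and its kernel is the group of scalars. This has three consequences. All lifts of $x_k$ are conjugate under $\Lambda$. An element of $\Lambda$ commuting with $\hat x_k$ is a scalar. Finally, if $i$ and $k$ are distant, then $x_i$ has a lift commuting with a given $\hat x_k$, and this lift is unique up to a scalar.

Let $i,j,k$ be pairwise distant, and let $\hat x_i$ and $\hat x_j$ commute with $\hat x_k$. Then $[\hat x_i,\hat x_j]$ is a scalar $\epsilon$, which does not depend on the lifts. As all such ordered triples of generators are conjugate, it does not depend on $(i,j,k)$ either. Exchanging $i$ and $j$ gives $\epsilon=\pm1$.

Suppose $\epsilon\ne1$. Then suitable lifts of $x_3,x_5,\ldots$ give $\lfloor n/2\rfloor-1$ pairwise anticommuting invertible operators on the fixed space of $\hat x_1$. The map $w\mapsto w_0$ identifies this space with $V$. By the representation theory of Clifford algebras, $\dim V\ge2^{\lfloor(n-2)/4\rfloor}$. This exceeds $f(n-2)$ for $n\ge42$. So $\epsilon=1$.

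Now fix $\hat x_1$. Choose $\hat x_3,\ldots,\hat x_{n-1}$ commuting with $\hat x_1$, and $\hat x_2$ commuting with $\hat x_{n-1}$. Taking $k=1$, we see that $\hat x_i$ and $\hat x_j$ commute for distant $i,j\ge3$. Taking $k=n-1$, we see that $\hat x_2$ commutes with $\hat x_4,\ldots,\hat x_{n-3}$. Taking $k=4$, we see that it commutes with $\hat x_{n-2}$. Each element
$$\hat x_i\hat x_{i+1}\hat x_i(\hat x_{i+1}\hat x_i\hat x_{i+1})^{-1}\in\Lambda$$
commutes with some $\hat x_k$, and so is a scalar. Rescaling $\hat x_2,\hat x_3,\ldots$ in turn, we make all these scalars equal to $1$.
\end{proof}

\begin{thm}\label{t:comm}
For $n\ge42$, every irreducible projective representation of $B_n'$ over $K$ of degree $d$ with $1<d<f(n-2)$ is obtained by restricting some $\beta_t$ or $\tau_t$.
\end{thm}

\begin{proof}
Let $V$ be the underlying space, and let $W$ be as in Lemma~\ref{l:lift}. By (1), for all $i$ and all $\lambda\in K^\times$, the map $w\mapsto w_0$ sends $\ker(x_i-\lambda)$ isomorphically onto $V$. In particular, the fixed space of $x_{n-1}$ is a $B_{n-2}$-module of dimension $d$. By Theorem~\ref{t:degrees}, it contains an elementary submodule $S$. We twist $W$ so that $S$ is thin; this preserves (1) and (2).

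As $\dim\ker a_1=d<f(n-2)\le(n-2)(n-5)/2$, Proposition~\ref{p:key} shows that $W$ contains a finite-dimensional irreducible thin submodule $M$. By (1), the map $M\to V$ is non-zero, so by (2) it is onto. Thus $M$ is non-trivial, and is some $\beta_t$ or $\tau_t$. The space $M\cap\ker a_1$ injects into $V$, so
$$d\ge\dim M-2>\tfrac12\dim M.$$
By Clifford's theorem, $d$ divides $\dim M$. Hence $M\to V$ is an isomorphism.
\end{proof}

\section{Representations of Exponentially Bounded Degree}

In this section we consider homomorphisms $\rho\colon B_n\to U(d)$ with finite image $G$. Following \cite{LR}, a \emph{minimal quotient} of $G$ is a non-solvable quotient $\bar G$ all of whose proper quotients are solvable. We write $\pi\colon B_n\to\bar G$ for the resulting map. For $n\ge5$, the group $\pi(B_n')$ is perfect and non-trivial, so it lies in every non-trivial normal subgroup of $\bar G$. It is therefore the unique minimal normal subgroup. It has the form $H^k$ with $H$ non-abelian simple, its centralizer is trivial, and $\bar G$ permutes its $k$ factors transitively.

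Let $P_n$ be the pure braid group. Let $F_j$ be the kernel of the map $P_n\to P_{n-1}$ which forgets the $j$th strand. The group $\Pi=F_1\cap\cdots\cap F_n$ of Brunnian braids is normal in $B_n$.

\begin{lemma}\label{l:brunnian}
If $n\ge5$ and $\rho(\Pi)$ is abelian, then every minimal quotient $\pi$ of $G$ is the standard map $B_n\to S_n$.
\end{lemma}

\begin{proof}
As $\bar G$ has no non-trivial abelian normal subgroup, $\pi(\Pi)=1$. It suffices to prove $\pi(P_n)=1$. If this fails, then $\pi(P_n)\supset H^k$. Let $H_1$ be one of the factors of $H^k$.

A normal subgroup $N$ of $\pi(P_n)$ either contains or centralizes $H_1$. Indeed, suppose $H_1\not\subset N$. Then the normal subgroup $N\cap H^k$ of $H^k$ projects trivially to $H_1$, and it contains $[g,h]$ for all $g\in N$ and $h\in H_1$. This forces $g$ first to normalize $H_1$ and then to centralize it.

If $H_1$ lay in every $\pi(F_j)$, then, being perfect, it would lie in the image of $[\cdots[[F_1,F_2],F_3],\ldots,F_n]\subset\Pi$. So $H_1$ centralizes some $\pi(F_j)$, and hence some $\pi(x_i^2)$. Now $P_n$ is generated by the conjugates of $x_i^2$ in $B_n$. These are all conjugate under $B_n'$, and $\pi(B_n')$ normalizes $H_1$. So $H_1$ centralizes $\pi(P_n)\supset H_1$, which is absurd.
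\end{proof}

\begin{prop}\label{p:subexp}
Let $n\ge12$, and let $\rho\colon B_n\to U(d)$ have finite image. Suppose every irreducible constituent of $\rho|_{B_n'}$ has degree at most $D=2^{n/2}/n^2$. Then every minimal quotient of the image is $S_n$.
\end{prop}

\begin{proof}
Let $V$ be an irreducible constituent of $\rho$. By Lemma~\ref{l:brunnian}, it suffices to show that $[\Pi,\Pi]$ acts trivially on $V$. Since this group is normal, it is enough to find a non-zero vector fixed by $[F_n,F_n]$. We are free to twist $V$ by a root of unity.

Let $m=\lfloor n/2\rfloor$, and let $\Omega\subset(\C^\times)^m$ be the set of joint eigenvalues of $x_1,x_3,\ldots,x_{2m-1}$ on $V$. It is invariant under permutations of the coordinates. The space $V$ is the sum of the translates of an irreducible $B_n'$-submodule by powers of $x_1$, and $x_1$ commutes with the elements $x_{2i-1}x_1^{-1}$ of $B_n'$. So the vector $(\omega_i/\omega_1)_i$ takes at most $D$ values as $\omega$ runs over $\Omega$. It follows that each $\omega\in\Omega$ has at most $mD<2^m/(2m)$ distinct rearrangements.

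If no value occurred more than $\lfloor m/2\rfloor+1$ times in $\omega$, the number of rearrangements would be at least
$$\binom m{\lfloor m/2\rfloor+1}\ge\frac m{m+2}\cdot\frac{2^m}{m+1}>\frac{2^m}{2m}.$$
So each $\omega$ has a \emph{dominant} value, occurring at least $\lfloor m/2\rfloor+2$ times. Two elements of $\Omega$ which differ in at most two places have the same dominant value. Each $x_j$ commutes with all but at most two of $x_1,x_3,\ldots,x_{2m-1}$. Hence the joint eigenspaces with a given dominant value span a submodule. By irreducibility there is only one dominant value, and after twisting it is $1$.

We may assume $V$ is non-trivial. Let $s\ge1$ be the largest integer $\le m$ for which
$$X:=a_1a_3\cdots a_{2s-1}V\ne0.$$
Then $s\le m-\lfloor m/2\rfloor-2$, so the set $J=\{2s+1,\ldots,n\}$ has at least $n/2+3\ge9$ elements. We show that $[F_n,F_n]$ fixes $X$ pointwise.

For $1\le u<v\le n$, let
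$$b_{uv}=(x_{v-1}\cdots x_{u+1})x_u(x_{v-1}\cdots x_{u+1})^{-1}$$
be the band generator of \cite{BKL}. Two of these commute if their intervals $[u,v]$ are disjoint or strictly nested. For $I\subset\{1,\ldots,n\}$, the $b_{uv}$ with $u,v\in I$ are the band generators of a subgroup $B_I\cong B_{|I|}$. The group $F_n$ is generated by the $b_{un}^2$.

Fix $i\le s$, and let $I=\{2i-1,2i\}\cup J$. The group $B_I$ commutes with $x_{2j-1}$ for $j\le s$, $j\ne i$, so it acts on
$$X_i=\Bigl(\prod_{j\le s,\ j\ne i}a_{2j-1}\Bigr)V.$$
Its first and third standard generators are $x_{2i-1}$ and $x_{2s+1}$, so $X_i$ is thin by the maximality of $s$. Thus $X_i$ is a direct sum of trivial modules and modules $\beta_t$ and $\tau_t$ of $B_I$, each with finite image.

For a summand $\beta_t$, the image is an irreducible complex reflection group of rank at least $9$, generated by one conjugacy class of reflections. By the classification of Shephard and Todd \cite{ST}, it is a symmetric group or a monomial group $G(a,b,r)$. In these groups, a reflection of order greater than $2$ is diagonal, and its conjugates commute. So the reflections in question have order $2$, that is, $t=1$. Hence pure braids act trivially on such a summand.

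On a summand $\tau_t$, the element $b_{uv}^2$ multiplies the basis vectors indexed by $u$ and $v$ by $t$ and fixes the others. The image of $a_{2i-1}$ is spanned by the basis vectors indexed by $2i-1$ and $2i$. Since $X=a_{2i-1}X_i$ and $i$ was arbitrary, we conclude the following. For $u,v\in J$, the element $b_{uv}^2$ acts trivially on $X$. For $u\le2s$ and $v\in J$, it preserves $X$, and its restriction to $X$ does not depend on $v$.

Now if $u<u'\le2s$, then $b_{u'n}^2$ agrees on $X$ with $b_{u',n-1}^2$, which commutes with $b_{un}^2$. So $F_n$ acts on $X$ through an abelian group.
\end{proof}

To treat the other simple groups, we use the classification of finite simple groups and two further known results. The first is a theorem of Feit and Tits \cite{FT} (see also \cite{KL1}).
\begin{itemize}
\item[(A)] If a finite subgroup of $\GL_d(\C)$ maps onto a non-abelian simple group $H$, then either $H$ has a non-trivial complex projective representation of degree $\le d$, or $H$ embeds in $\Sp_{2l}(\F_2)$ for some $l$ with $2^l\le d$.
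\end{itemize}
For the second, see \cite{LS} and \cite[\S\S5.3, 5.4]{KL2}. Odd-dimensional orthogonal groups in characteristic $2$ are regarded as symplectic.
\begin{itemize}
\item[(B)] Let $H$ be one of $\PSL_e(q)$, $\PSU_e(q)$, $\PSp_e(q)$, $\mathrm{P}\Omega^\epsilon_e(q)$, with $q$ a power of $p$ and $e$ larger than an absolute constant. Then a non-trivial projective representation of $H$ has degree at least $e$ in characteristic $p$, and at least $q^{e/2}/3$ in any other characteristic.
\end{itemize}

\begin{thm}\label{t:images}
There is an absolute constant $N$ with the following property. Let $n\ge N$, and let $\rho\colon B_n\to U(d)$ have finite image, with $d\le2^{n^2/5}$. Then every minimal quotient $\bar G$ of the image is of one of the following kinds.
\begin{enumerate}
\item $\bar G=S_n$.
\item The socle of $\bar G$ is $A_m^k$, with $m>2^{n/2}/n^2$.
\item For some prime $p$ and some $t\in\bar\F_p\setminus\{0,1\}$, the map $B_n\to\bar G$ is the projectivization of $\beta_t$. The socle of $\bar G$ is simple. With $e=\dim\beta_t\in\{n-2,n-1\}$, it is
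$$\begin{cases}
\PSp_e(p)&\hbox{if $t=-1$},\\
\PSU_e(q)&\hbox{if $\F_p(t)=\F_{q^2}$ and $t^q=t^{-1}$},\\
\PSL_e(q),\ \ \F_q=\F_p(t),&\hbox{otherwise}.
\end{cases}$$
\end{enumerate}
If $d\le c^n$, then in case (3) the order of $\F_p(t)$ is bounded in terms of $c$.
\end{thm}

\begin{proof}
Let $H^k=\pi(B_n')$ be the socle. Suppose first that $H=A_m$. Let $H^k$ act on the irreducible $(m-1)$-dimensional representation of its first factor, and induce to $\bar G$. The result is a faithful representation of $\bar G$ whose constituents on $B_n'$ have degree $m-1$. By Proposition~\ref{p:subexp}, we are in case (1) or (2).

From now on $H$ is not alternating. It is a quotient of $B_n'$, so by Theorem~\ref{t:comm} it has no non-trivial irreducible projective representation of degree less than $n-2$ over any algebraically closed field. For large $n$, this excludes the sporadic and exceptional groups. So $H$ is one of the groups in (B), with $e\ge n-2$.

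We apply (A) to $\rho(B_n')$. In the first alternative, (B) gives $q^{e/2}\le3d$. In the second, $H$ has a non-trivial representation of degree $2l$ in characteristic $2$, so (B) gives $e\le2l\le2\log_2d$. In both cases
$$e\le2\log_2(3d)<f(n-2)$$
for large $n$. If $d\le c^n$, then $q$ is bounded in terms of $c$. This is immediate in the first alternative, and in the second it follows from
$$q^{e^2/4}\le|H|\le|\Sp_{2l}(\F_2)|\le2^{l(2l+1)},\qquad l\le n\log_2c.$$

Consider the composition
$$B_n'\to H^k\to H\subset\PGL_e(\bar\F_p)$$
given by the first projection and the natural module. By Theorem~\ref{t:comm}, it is the restriction of some $\beta_t$ or $\tau_t$. For $\tau_t$ and for $\beta_1$, the projective image of $B_n'$ maps onto $A_n$. So the representation is $\beta_t$ with $t\ne1$.

In particular, the kernel of $B_n'\to H$ is normal in $B_n$. As $B_n$ permutes the kernels of the $k$ projections transitively, $k=1$. The centralizer of $H$ is trivial in $\bar G$. It is also trivial in $\PGL_e(\bar\F_p)$, because $H$ is perfect and irreducible. So $\pi$ and the projectivization of $\beta_t$ have the same kernel, namely the group of braids which act trivially by conjugation on the quotient $H$ of $B_n'$.

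It remains to identify $H$. The group $\beta_t(B_n')$ is perfect, so it is the perfect classical matrix group $\hat H$ lying over $H$. If $\beta_{t'}$ and $\beta_t$ are isomorphic on $B_n'$, they differ by a twist, by Schur's lemma. The twist is trivial because $x_1$ fixes a hyperplane in both, and then $t'=t$ by taking determinants. By Proposition~\ref{p:thin} and determinants again, the dual of $\beta_t$ is $\beta_{1/t}$. The conjugate of $\beta_t$ by an automorphism $\phi$ of $\bar\F_p$ is $\beta_{\phi(t)}$.

Thus the natural module of $\hat H$ is self-dual if and only if $t=-1$, in which case $p$ is odd. By (\ref{e:burau}), $\beta_{-1}$ preserves the alternating form with $\langle e_i,e_{i+1}\rangle=1$ and $\langle e_i,e_j\rangle=0$ for $|i-j|\ge2$. So $H$ is symplectic if $t=-1$, and linear or unitary otherwise.

The natural module is isomorphic to its $\phi$-conjugate exactly when $\phi$ is trivial on $\F_q$, or on $\F_{q^2}$ in the unitary case. This field is therefore $\F_p(t)$. Finally, in the unitary case the $q$th power map takes the natural module to its dual, so $t^q=t^{-1}$. In the linear case no automorphism does so.
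\end{proof}

Conversely, for fixed $t\in\bar\F_p$ the projective image of $\beta_t$ acts faithfully on a projective space with fewer than $|\F_p(t)|^{n}$ points. So every group in case (3) is the image of a unitary representation of degree less than $|\F_p(t)|^n$.

\section{An Application}

Let $X$ be an object of a unitary premodular category $\mathcal C$. The braiding gives unitary representations $\rho_n^X$ of $B_n$ on $\End(X^{\otimes n})$, whose degrees grow at most exponentially with $n$ \cite[\S5]{LR}. Theorem~\ref{t:images} therefore has the following consequence.

\begin{cor}
Given $\mathcal C$ and $X$, there is a finite set $T$ of pairs $(p,t)$, with $t\in\bar\F_p\setminus\{0,1\}$, such that the following holds for all large $n$. If $\rho_n^X(B_n)$ is finite, then each of its minimal quotients is $S_n$, or has socle $A_m^k$ with $m>2^{n/2}/n^2$, or is the projective image of $\beta_t$ for some $(p,t)\in T$.
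\end{cor}

Thus, for large $n$, no orthogonal group occurs as a factor of the socle of a minimal quotient, and the only symplectic groups which can occur are the groups $\PSp_{2\lfloor(n-1)/2\rfloor}(p)$ over prime fields of odd order. This accounts for the form of the examples recalled in \cite{LR}. The symplectic groups over $\F_3$ and $\F_5$ correspond to $t=-1$, and the unitary groups over $\F_4$ correspond to a primitive cube root of unity in characteristic $2$.

\end{document}
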